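\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\tZ}{\tilde Z}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\begin{center}
{\Large\bf Are all subvarieties of\\[2mm] Oeljeklaus--Toma manifolds flat?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract}\\
An Oeljeklaus--Toma (OT) manifold is a compact non-K\"ahler quotient of
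$\HH^s\times\C^t$ by a group of affine transformations coming from a number
field. A subvariety is called flat if it is covered by an open part of a complex
affine subspace. Subvarieties of smallest positive dimension are known to be flat.
We prove that all irreducible subvarieties are flat, in every OT manifold and in
every finite product of OT manifolds. We then list the subvarieties of an OT
manifold in arithmetic terms, which gives a necessary and sufficient condition for
their absence. We also show that meromorphic maps between OT manifolds are affine,
and that all OT manifolds are essentially saturated.

\smallskip
{\bf Keywords:} Oeljeklaus--Toma manifold, flat subvariety, Gauss map, positive
form, product manifold.

{\bf 2020 Mathematics Subject Classification:} 32J18, 32C25, 11R27.
\end{quote}

\tableofcontents

\section{Introduction}

An {\bf Oeljeklaus--Toma (OT) manifold} is a quotient
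$(\HH^s\times\C^t)/(\OO_K\rtimes U)$. Here $\HH$ is the upper half-plane, $K$ is a
number field with $s>0$ real and $2t>0$ non-real embeddings, and $U$ is a suitable
group of units of $K$ (\cite{OT}). These manifolds are compact and non-K\"ahler.
For $s=t=1$ they are Inoue surfaces, and for $t=1$ they are locally conformally
K\"ahler (LCK). The definitions and the classical facts we need are collected in
Section \ref{prelim}.

The group $\OO_K\rtimes U$ acts by affine transformations. It may therefore happen
that a complex affine subspace projects onto a compact subvariety. Such
subvarieties are called {\bf flat}. They do occur, for instance when $U$ lies in a
suitable subfield of $K$.

Are there any other subvarieties? The answer is known to be negative in several
cases. An OT manifold with $t=1$ has no proper subvarieties of positive dimension
(\cite{OV}). An arbitrary OT manifold contains no curves (\cite{V1}) and no divisors
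(\cite{BO}), and its smooth surfaces are Inoue surfaces (\cite{V2}). The strongest
result we know is due to Ornea, Verbitsky and Vuletescu (\cite{OVV1}): subvarieties
of {\em smallest positive dimension} are flat. They deduce that there are no proper
subvarieties of positive dimension if each element of $U\setminus\{1\}$ generates
$K$. Subvarieties of the powers $X^m$ were studied by Moosa and Toma, who proved
that finite-to-finite correspondences on $X$ do not deform (\cite{MT}). As far as
we know, the general case has remained open, both for $X$ and for its powers.

In this paper we prove that {\em every irreducible subvariety of a finite product
of OT manifolds is flat} (Theorem \ref{main}). For a single OT manifold, the
subvarieties of positive dimension come from the $\Q$-subspaces of $K$ which
satisfy one numerical identity, and every such subspace gives subvarieties
(Theorem \ref{arith}). Whether proper subvarieties exist turns out to depend not
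only on $K$ and $U$, but also on the choice of the complex embeddings
(Example \ref{ninth}).

Our method comes from the work of Ornea, Verbitsky and Vuletescu on LCK metrics on
products (\cite[Section 4]{OVV2}; see \cite{St} for later work on that problem).
They use a closed positive form $A$ which ``consumes'' the Lee form. On an LCK OT
manifold, $A$ is the product of the Poincar\'e forms of the half-planes. They
multiply $A$ by a positive form which is closed only up to a character, and
integrate over a compact manifold. The integral is positive, and this forces the
character to be trivial. We apply this argument on a subvariety, with a form $A$
adapted to it, and with the curvature of a Gauss map as an extra factor. The factor
$A$ consumes the derivatives of the metric in the $\HH$-directions, which are the
only terms of the curvature without a sign.

Two more ingredients are borrowed. The exactness of the Poincar\'e forms and the
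closures of the leaves $\C^t$ were already used to study subvarieties in
\cite{OV}. Dividing a subvariety by its stabilizer and then studying its Gauss map
is the classical approach to subvarieties of complex tori (\cite{U,GH}).

Since products are allowed, the theorem applies to graphs. Thus all meromorphic
maps between OT manifolds are holomorphic and affine (Corollary \ref{maps}). It
also follows that every OT manifold is essentially saturated in the sense of model
theory (Corollary \ref{sat}). This was known for Inoue surfaces (\cite{MMT}) and
for OT manifolds without proper subvarieties of positive dimension (\cite{MT}).

\section{Preliminaries}\label{prelim}

By a subvariety we always mean a closed, reduced complex analytic subset.

\subsection{Manifolds of OT type}

It is convenient to work in a class of manifolds which is closed under products.
Let $n=s+t$, and let $\zeta_1,\dots,\zeta_n$ be the coordinates on $\C^n$. For
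$i\leq s$ we write $\zeta_i=w_i=x_i+\ii y_i$. Put
\[
D:=\HH^s\times\C^t,\qquad V:=\R^s\times\C^t,
\]
and identify $\C^t$ with $\{0\}\times\C^t\subset V$. For a diagonal matrix $u$,
denote by $\chi_j(u)$ its $j$-th diagonal entry.

\begin{definition}\label{type}
Let $\Lambda\subset V$ be a lattice, and let
$U\subset(\R^{>0})^s\times(\C^*)^t$ be a group of diagonal matrices. Assume that:
\begin{description}
\item[(i)] $u\Lambda=\Lambda$ for all $u\in U$;
\item[(ii)] the map $\ell:=(\log\chi_1,\dots,\log\chi_s)$ is an isomorphism of $U$
onto a lattice in $\R^s$;
\item[(iii)] $\Lambda\cap\C^t=0$.
\end{description}
The group $\Gamma:=\Lambda\rtimes U$ acts on $D$ by $\zeta\mapsto u\zeta+\lambda$.
The quotient $X:=D/\Gamma$ is called a {\bf manifold of OT type}. We denote the
quotient map by $\pi:D\to X$.
\end{definition}

The map $(\log y_1,\dots,\log y_s):D\to\R^s$ is equivariant, and its fibers are
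cosets of $V$. Hence the action is free and proper, and $X$ is compact. By (ii),
for every $j$ there are real numbers $c_1,\dots,c_s$ such that
\begin{equation}\label{modulus}
|\chi_j|^2=\chi_1^{c_1}\cdots\chi_s^{c_s}\quad\text{on }U.
\end{equation}

\begin{example}\label{ot} (\cite{OT})
Let $K$ be a number field. Let $\sigma_1,\dots,\sigma_s$ be its real embeddings,
and choose one embedding $\sigma_{s+1},\dots,\sigma_{s+t}$ in each pair of
conjugate non-real ones. Assume $s,t>0$, and put
$\sigma:=(\sigma_1,\dots,\sigma_n):K\to V$. Take $\Lambda:=\sigma(\OO_K)$, and let
$U$ be a group of totally positive units, acting through $\sigma$ and satisfying
(ii). Condition (iii) holds because $\sigma_1$ is injective. The quotient is the
{\bf OT manifold} $X(K,U)$.
\end{example}

\begin{example}
After reordering the coordinates, a product of manifolds of OT type is again of OT
type.
\end{example}

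A real subspace of $V$ is called {\bf rational} if it is spanned by elements of
$\Lambda$. We shall use {\bf Kronecker's theorem}: for a real subspace
$L\subset V$, the closure of $L+\Lambda$ is $E+\Lambda$, where $E$ is the smallest
rational subspace containing $L$.

\subsection{Lifts of subvarieties}

\begin{definition}
Let $Z$ be an irreducible subvariety of a manifold $X$ of OT type. A {\bf lift} of
$Z$ is an irreducible component $\tZ$ of $\pi^{-1}(Z)$. We say that $Z$ is
{\bf flat} if its lifts have the form $P\cap D$, with $P\subset\C^n$ a complex
affine subspace.
\end{definition}

For a subgroup $G\subset\Gamma$, we denote by $U_G$ its image in $U$.

\begin{lemma}\label{group}
Let $\tZ$ be a lift of $Z$, and $\Gamma_Z\subset\Gamma$ its stabilizer. Then
$\Gamma$ permutes the lifts transitively, and the normalization of $Z$ is the
quotient of the normalization of $\tZ$ by $\Gamma_Z$. Moreover, there is a subgroup
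$G\subset\Gamma_Z$ such that $\tZ/G$ is compact and the only root of unity among
the numbers $\chi_j(u)$, $u\in U_G$, is $1$.
\end{lemma}

\begin{proof}
The normalization of $\pi^{-1}(Z)$ is a Galois covering, with group $\Gamma$, of
the normalization of $Z$, which is compact and connected. The connected components
of this covering are the normalizations of the lifts. This proves the first two
claims, and shows that $\tZ/\Gamma_Z$ is compact.

The entries of the elements of $U$ generate a finitely generated subgroup of
$\C^*$. Let $N$ be the order of its torsion subgroup. Then the finite index
subgroup $G:=\Gamma_Z\cap(\Lambda\rtimes U^N)$ has the required properties.
\end{proof}

\begin{remark}\label{maxp}
A continuous $G$-invariant function on $\tZ$ attains its maximum. If it is the
restriction of a plurisubharmonic function on $D$, it is therefore constant on
$\tZ$. Recall also that a holomorphic function on $\tZ$ with constant imaginary
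part, or with constant modulus, is constant.
\end{remark}

We also need Stokes' theorem on singular varieties.

\begin{theorem}\label{lelong} (\cite{L})
Let $Y$ be a compact subvariety of pure dimension $m$ in a complex manifold, and
$\Psi$ a smooth $(2m-1)$-form on that manifold. Then $d\Psi$ is integrable over the
smooth part of $Y$, and $\int_Yd\Psi=0$.
\end{theorem}

\subsection{Degenerate Gauss maps}

The {\bf Gauss map} of a $k$-dimensional complex submanifold $F$ of an open subset
of $\C^b$ is the map $F\to\Gr(k,\C^b)$, $p\mapsto T_pF$. The next lemma is
classical (see \cite[Section 2]{GH}), and we recall its proof.

\begin{lemma}\label{gauss}
Suppose that the Gauss map of $F$ has constant rank, smaller than $k$. Then every
point of $F$ lies on a germ of a complex affine line contained in $F$.
\end{lemma}

\begin{proof}
Locally, $F$ is the graph of a holomorphic map $f:\C^k\to\C^{b-k}$, and the Gauss
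map is $df$. The kernel of its differential is the non-zero subbundle
$\mathcal K=\{v\mid f''(v,\cdot)=0\}$. Let $v_1,v_2$ be local holomorphic sections
of $\mathcal K$, and $e$ a constant vector. Differentiating $f''(v_1,v_2)=0$ along
$e$ gives $f'''(v_1,v_2,e)=0$. Differentiating $f''(v_1,e)=0$ along $v_2$ then
gives $f''(\partial_{v_2}v_1,e)=0$, that is, $\partial_{v_2}v_1\in\mathcal K$.
Hence the fibers of $df$ are locally open subsets of affine subspaces of positive
dimension. On each of them $df$ is constant, so $f$ is affine there.
\end{proof}

\section{The translations of a subvariety split off}\label{splitsec}

In this section and the next, $Z$ is an irreducible subvariety of a manifold of OT
type, $\tZ$ is a lift of $Z$, and $G$ is as in Lemma \ref{group}. We begin with the
linear equations which $\tZ$ satisfies because $\tZ/G$ is compact.

\begin{lemma}\label{relations}\mbox{}
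\begin{description}
\item[(a)] Let $i,m\leq s$, and suppose that $\chi_i=\chi_m$ on $U_G$. Then
$w_m=cw_i+c'$ on $\tZ$, for some $c>0$ and $c'\in\R$.
\item[(b)] Let $j\leq n$, and suppose that $\chi_j=1$ on $U_G$. Then $\zeta_j$ is
constant on $\tZ$.
\end{description}
\end{lemma}

\begin{proof}
(a) The function $y_m/y_i$ is $G$-invariant, so it attains a maximum $c>0$ on
$\tZ$. The pluriharmonic function $y_m-cy_i$ is non-positive on $\tZ$ and vanishes
at a point, hence it vanishes on $\tZ$. Thus $w_m-cw_i$ is a real constant.

(b) Let $J$ be the set of all $j$ with $\chi_j=1$ on $U_G$. Let $q:V\to V$ be the
projection which keeps the coordinates $\zeta_j$, $j\in J$, and annihilates the
others. This is the projection onto the fixed space of $U_G$ along the sum of the
images of the operators $u-1$, $u\in U_G$. Both subspaces are rational, so
$q(\Lambda)\subset\Lambda\otimes\Q$. An element $\zeta\mapsto u\zeta+\lambda$ of $G$
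acts on the coordinates $\zeta_j$, $j\in J$, as the translation by $q(\lambda)$.

If $i\in J$ and $i\leq s$, then $y_i$ is $G$-invariant, so $w_i$ is constant on
$\tZ$ by Remark \ref{maxp}. It follows that $q(\lambda)\in\C^t$, and condition
(iii) gives $q(\lambda)=0$. Therefore all $\zeta_j$, $j\in J$, are $G$-invariant,
and hence constant on $\tZ$.
\end{proof}

\begin{definition}
The {\bf space of translations} of $\tZ$ is the complex subspace $W\subset\C^n$ of
vectors which are tangent to $\tZ$ at all of its smooth points. We put
$E:=W\cap V$.
\end{definition}

Both $W$ and $E$ are $U_G$-invariant. Moreover,
\begin{equation}\label{orbit}
(p+W)\cap D\subset\tZ\quad\text{for all }p\in\tZ.
\end{equation}
Indeed, if $p$ is a smooth point, $\tZ$ contains a neighbourhood of $p$ in $p+W$,
and $(p+W)\cap D$ is convex. The general case follows because smooth points are
dense.

\begin{lemma}\label{closure}\mbox{}
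\begin{description}
\item[(a)] The subspace $E$ is rational.
\item[(b)] Every non-empty open subset of $\tZ$ contains a point $p$ with the
following property: if $v\in\C^t$ and $\tZ$ contains the germ at $p$ of the line
$p+\C v$, then $v\in W$.
\end{description}
\end{lemma}

\begin{proof}
Let $O\subset\tZ$ be a non-empty open set. Suppose that for each $p\in O$ we are
given a real subspace $L_p\subset V$ with $p+L_p\subset\tZ$. Let $E_p$ be the
smallest rational subspace containing $L_p$. We claim that $E_p\subset W$ for some
$p\in O$.

We may assume that $O$ consists of smooth points of $\pi^{-1}(Z)$. The set
$\pi^{-1}(Z)$ is closed in $D$ and $\Lambda$-invariant, so it contains $p+E_p$ by
Kronecker's theorem. Thus $E_p\subset T_p\tZ$. There are only countably many
rational subspaces, so $O$ is covered by countably many closed sets
$\{p'\in O\mid E_p\subset T_{p'}\tZ\}$. By Baire's theorem one of them has an
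interior point. The smooth part of $\tZ$ is connected, so the identity theorem
gives $E_p\subset W$ for the corresponding $p$. This proves the claim.

To obtain (a), take $L_p=E$ for all $p$, which is allowed by \eqref{orbit}. Then
$E\subset E_p\subset W\cap V=E$.

If (b) fails, then through each point $p$ of some open set passes a germ of a line
$p+\C v_p$ contained in $\tZ$, with $v_p\in\C^t\setminus W$. The whole line lies in
$D$, hence in $\tZ$. The claim, applied to $L_p=\C v_p$, gives a contradiction.
\end{proof}

Choose a set $I\subset\{1,\dots,s\}$ such that the $\chi_i$, $i\in I$, represent
exactly once each non-trivial character among the restrictions of
$\chi_1,\dots,\chi_s$ to $U_G$. By Lemma \ref{relations}, each $w_m$ with
$m\notin I$ is, on $\tZ$, either a constant or of the form $cw_i+c'$ with $i\in I$.
These equations define a $G$-invariant affine subspace $P_0\supset\tZ$. Forgetting
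the coordinates $w_m$, $m\notin I$, we identify $P_0\cap D$ with
\[
D_0:=\HH^I\times\C^t.
\]
The group $G$ acts on $D_0$ freely and properly. The vector space parallel to $P_0$
is identified with $\C^I\times\C^t$. It contains $W$, and its intersection with $V$
is $V_0:=\R^I\times\C^t$.

\begin{proposition}\label{split}
There are a partition $I=I'\sqcup I''$ and linear coordinates
\[
(w_i)_{i\in I'},\qquad z'_1,\dots,z'_a,\qquad
(w_i)_{i\in I''},\qquad z''_1,\dots,z''_b
\]
on $\C^I\times\C^t$ with the following properties.
\begin{description}
\item[(a)] The group $U_G$ acts diagonally in these coordinates, and
$D_0=B\times B''$, where $B:=\HH^{I'}\times\C^a$ and $B'':=\HH^{I''}\times\C^b$.
\item[(b)] We have $W=\C^{I'}\times\C^a\times\{0\}$ and
$E=\R^{I'}\times\C^a\times\{0\}$.
\item[(c)] We have $\tZ=B\times S$, for an irreducible subvariety $S\subset B''$.
\item[(d)] The volume form of $B$ given by
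\[
\Omega:=\bigwedge_{i\in I'}\frac{dx_i\wedge dy_i}{y_i}\ \wedge\
\bigwedge_{j=1}^a\ii dz'_j\wedge d\bar z'_j
\]
is $G$-invariant.
\end{description}
\end{proposition}

\begin{proof}
The image of $W$ in $\C^I$ is $U_G$-invariant, and the characters $\chi_i$,
$i\in I$, are distinct. So this image is a coordinate subspace $\C^{I'}$. For each
$i\in I'$, choose an eigenvector $f_i\in W$ of $U_G$ which projects to the basis
vector $e_i$. Choose an eigenbasis $f'_1,\dots,f'_a$ of $W\cap\C^t$, and complete
it by $f''_1,\dots,f''_b$ to an eigenbasis of $\C^t$. The vectors $f_i$
($i\in I'$), $f'_j$, $e_i$ ($i\in I''$) and $f''_j$ form a basis of
$\C^I\times\C^t$. The dual coordinates satisfy (a) and (b), and (c) follows from
\eqref{orbit}.

An element of $G$ with linear part $u$ multiplies $\Omega$ by the positive number
\[
\prod_{i\in I'}\chi_i(u)\cdot
\bigl|{\det}_\C(u|_{W\cap\C^t})\bigr|^2={\det}_\R(u|_E).
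\]
By Lemma \ref{closure} (a), $u$ preserves a lattice in $E$. Hence this number is
$1$.
\end{proof}

\section{Subvarieties of manifolds of OT type are flat}

\begin{theorem}\label{main}
Every irreducible subvariety $Z$ of a manifold of OT type is flat. In particular,
this holds in any finite product of OT manifolds. More precisely,
$\tZ=(p+W)\cap D$ for any $p\in\tZ$, the space $W$ is the complex span of the
rational subspace $E=W\cap V$, and
\begin{equation}\label{count}
\dim_\R E+\rk U_G=2\dim_\C W.
\end{equation}
\end{theorem}

\begin{proof}
We use the notation of Proposition \ref{split}. The main task is to show that $S$
is a point.

\medskip\noindent{\bf Step 1: The Gauss map of the fibers.}
Let $r$ be the generic rank of the projection $S\to\HH^{I''}$, and
$k:=\dim S-r$. Let $S^\circ$ be the set of smooth points of $S$ where the rank is
$r$. Its complement is a proper subvariety of $S$. The fibers of
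$S^\circ\to\HH^{I''}$ are $k$-dimensional submanifolds of $\C^b$, and their Gauss
maps form a holomorphic map
\[
\mathcal G:S^\circ\to\Gr:=\Gr(k,\C^b),\qquad p\mapsto T_pS\cap\C^b.
\]

We claim that at some point of $S^\circ$ the restriction of $\mathcal G$ to the
fiber is an immersion. This is clear for $k=0$. Suppose that $k>0$ and that the
claim is false. On a non-empty open subset of $S^\circ$, the rank of $\mathcal G$
along the fibers is constant and smaller than $k$. By Lemma \ref{gauss}, through
each point of an open subset of $\tZ$ passes a germ of a line contained in $\tZ$,
along which only the coordinates $z''_j$ vary. Its direction lies in
$\C^t\setminus W$. This contradicts Lemma \ref{closure} (b).

\medskip\noindent{\bf Step 2: A compact variety and a curvature form.}
Let $\hat S\subset S\times\Gr$ be the closure of the graph of $\mathcal G$. It is a
subvariety. Indeed, the pairs $(p,L)$ such that $L$ lies in the Zariski tangent
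space of $S$ at $p$ form an analytic set. Over $S^\circ$ this set is the graph of
$\mathcal G$, so $\hat S$ is one of its irreducible components.

The group $G$ acts on $\Gr$ through $U_G$. It acts freely and properly on
$D_0\times\Gr$ and preserves $B\times\hat S$. Since $\tZ/G$ is compact,
\[
Y:=(B\times\hat S)/G
\]
is a compact subvariety of the complex manifold $(D_0\times\Gr)/G$. Its dimension is
$\dim W+r+k$. Up to a set of measure zero, $Y$ is $(B\times S^\circ)/G$. From now
on, forms on $D_0\times\Gr$ are restricted to $B\times S^\circ$ by means of the
graph of $\mathcal G$.

Let $\psi_j$ be the character by which $U_G$ multiplies $z''_j$. It is the
restriction of one of $\chi_{s+1},\dots,\chi_n$. By \eqref{modulus} and the choice
of $I$, there is a vector $c_j=(c_{ji})\in\R^I$ such that
$|\psi_j|^2=\prod_{i\in I}\chi_i^{c_{ji}}$ on $U_G$. Write
$y^c:=\prod_{i\in I}y_i^{c_i}$ for $c\in\R^I$. For $J\subset\{1,\dots,b\}$ with
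$|J|=k$, put $c_J:=\sum_{j\in J}c_j$, and let $p_J$ be the corresponding Pl\"ucker
coordinate on $\Gr$. The formula
\[
\Theta:=\ii\partial\bar\partial\log\sum_{|J|=k}y^{-c_J}|p_J|^2
\]
defines a smooth, closed, real $(1,1)$-form on $D_0\times\Gr$. It is $G$-invariant,
because $G$ multiplies $|p_J|^2$ and $y^{c_J}$ by the same factor.

We make no claim about the sign of $\Theta$. However, on any complex submanifold
along which all $y_i$ are constant, $\Theta$ is the pullback of a K\"ahler form on
$\Gr$.

\medskip\noindent{\bf Step 3: The set $I''$ is empty.}
Suppose that $r>0$. Consider the $G$-invariant forms
\[
\gamma:=\sum_{i\in I''}\frac{dx_i\wedge dy_i}{y_i^2},\qquad
A:=\Omega\wedge\gamma^r.
\]
The form $A$ is closed. The projection $B\times S^\circ\to B\times\HH^{I''}$ has
constant rank $\dim W+r$. Locally it is a submersion onto a complex submanifold,
and $A$ is the pullback of a positive volume form on this submanifold. Therefore
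$A\wedge\Theta^k$ depends only on the restriction of $\Theta$ to the fibers of the
projection. All $y_i$ are constant on these fibers. So $A\wedge\Theta^k$ is
non-negative on $B\times S^\circ$, and by Step 1 it is positive somewhere. Thus
\[
\int_YA\wedge\Theta^k>0.
\]
On the other hand, $\gamma=d\beta$ for the $G$-invariant form
$\beta:=\sum_{i\in I''}dx_i/y_i$. Hence
\[
A\wedge\Theta^k=d\bigl(\beta\wedge\Omega\wedge\gamma^{r-1}\wedge\Theta^k\bigr),
\]
and the form in brackets is $G$-invariant by Proposition \ref{split} (d). This
contradicts Theorem \ref{lelong}.

We conclude that $r=0$, so $y_i$ is constant on $\tZ$ for $i\in I''$. But $G$
multiplies the positive function $y_i$ by a non-trivial character. Therefore
$I''=\emptyset$. Now $I=I'$, and $S$ is a $k$-dimensional subvariety of $\C^b$.

\medskip\noindent{\bf Step 4: If $|\psi_j|\not\equiv1$, then $z''_j$ is constant
on $S$.}
We may assume that $k>0$. Since $|\psi_j|\not\equiv1$, there is $i\in I$ with
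$c_{ji}\neq0$. Put
\[
\eta:=\ii dz''_j\wedge d\bar z''_j,\qquad
\Phi:=y^{-c_j}\,\Omega\wedge\eta\wedge\Theta^{k-1}.
\]
The form $\Phi$ is $G$-invariant. Write
$\Omega=dx_i\wedge\frac{dy_i}{y_i}\wedge\Omega_i$, where $\Omega_i$ is the product
of the remaining factors of $\Omega$. The form $dx_i\wedge\Omega_i$ is closed, and
$G$ multiplies it by the same factor as $\Omega$, so it is $G$-invariant. Hence
\[
\Psi:=y^{-c_j}\,dx_i\wedge\Omega_i\wedge\eta\wedge\Theta^{k-1}
\]
is $G$-invariant. Since $I=I'$, we have $dy_m\wedge\Omega_i=0$ for all
$m\in I\setminus\{i\}$. This gives
\[
d\Psi=-\sum_{m\in I}c_{jm}\frac{dy_m}{y_m}\wedge\Psi=c_{ji}\,\Phi,
\]
and Theorem \ref{lelong} yields $\int_Y\Phi=0$.

The form $\Omega$ is a volume form on $B$. So $\Phi$ depends only on the
restriction of $\eta\wedge\Theta^{k-1}$ to the fibers $\{*\}\times S^\circ$, where
$\eta$ and $\Theta$ are semi-positive. Thus $\Phi$ is non-negative, and hence zero,
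on $B\times S^\circ$. By Step 1, $\Theta$ is strictly positive on a non-empty open
subset of a fiber, and there $\eta\wedge\Theta^{k-1}=0$ implies $dz''_j=0$. As $S$
is irreducible, $z''_j$ is constant on $S$.

\medskip\noindent{\bf Step 5: The variety $S$ is a point.}
Let $J$ be the set of indices $j$ for which $z''_j$ is not constant on $S$, and
suppose that $J\neq\emptyset$. By Step 4, $|\psi_j|\equiv1$ for $j\in J$. Also,
$\psi_j\not\equiv1$ for $j\in J$. Otherwise $z''_j$ would be a linear combination of
coordinates $\zeta_m$ with $\chi_m=1$ on $U_G$, and it would be constant by
Lemma \ref{relations} (b).

The group $G\cap\Lambda$ preserves $P_0$, so it lies in $V_0$. Let
$\Lambda''\subset\C^b$ be its image under $z''=(z''_1,\dots,z''_b)$. Since
$I''=\emptyset$, the map $z''$ induces an isomorphism $V_0/E\to\C^b$. Since $E$ is
rational, the image of $\Lambda$ in $V/E$ is discrete. Therefore $\Lambda''$ is
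discrete. It is $U_G$-invariant, and it lies in $\C^J$, because it preserves $S$.

The group $U_G$ acts on $\C^J$ by Euclidean isometries, so its orbits in
$\Lambda''$ are finite. If an element of $\Lambda''$ had a non-zero $j$-th
coordinate, then $\psi_j(U_G)$ would be finite, hence trivial by the choice of $G$.
This is impossible for $j\in J$. Thus $\Lambda''=0$.

Fix $j\in J$. The affine action of $G$ on the coordinate $z''_j$ now factors
through the commutative group $U_G$. An element with $\psi_j(u)\neq1$ has a unique
fixed point $\kappa\in\C$, which is then fixed by all of $G$. The plurisubharmonic
function $|z''_j-\kappa|^2$ is $G$-invariant. By Remark \ref{maxp}, $z''_j$ is
constant on $\tZ$, a contradiction. So $S$ is a point, and $\tZ=(p+W)\cap D$.

\medskip\noindent{\bf Step 6: The dimension count.}
By Proposition \ref{split} (b), $W$ is the complex span of $E$, and we have
$\dim_\C W=|I|+a$ and $\dim_\R E=|I|+2a$. By (ii) and the choice of $I$, the map
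$(\log\chi_i)_{i\in I}$ embeds $U_G$ in $\R^I$ as a discrete subgroup. This
subgroup is cocompact, because $(\log y_i)_{i\in I}$ maps $\tZ$ equivariantly onto
$\R^I$. Hence $\rk U_G=|I|$, which proves \eqref{count}.
\end{proof}

\begin{remark}
By Lemma \ref{group}, the normalization of $Z$ is the compact complex affine
manifold $\tZ/\Gamma_Z$, and it is immersed in $X$. We do not claim that distinct
lifts are disjoint.
\end{remark}

\begin{remark}
Condition (iii) cannot be omitted. The product of an OT manifold with an abelian
surface satisfies (i) and (ii), and it contains curves of genus greater than $1$.
\end{remark}

\section{Subvarieties of an OT manifold are arithmetic}

Let $X=X(K,U)$ be as in Example \ref{ot}. For a $\Q$-subspace $M\subset K$, denote
by $W_M\subset\C^n$ the complex span of $\sigma(M)$, and put
$U_M:=\{u\in U\mid uM=M\}$.

\begin{definition}
A $\Q$-subspace $M\subset K$ is called {\bf special} if it contains a totally
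positive element and
\[
\dim_\Q M+\rk U_M=2\dim_\C W_M.
\]
\end{definition}

\begin{theorem}\label{arith}
The irreducible subvarieties of positive dimension of $X(K,U)$ are exactly the sets
\[
Z(\alpha,M):=\pi\bigl((\sigma(\alpha)+W_M)\cap D\bigr),
\]
where $\alpha\in K$ and $M\subset K$ is special. The dimension of $Z(\alpha,M)$ is
$\dim_\C W_M$. In particular, $X(K,U)$ has no proper subvarieties of positive
dimension if and only if $K$ is the only special subspace.
\end{theorem}

\begin{proof}
{\bf Step 1: An inequality.}
Let $M$ be any $\Q$-subspace containing a totally positive element. Let $M_\R$ be
the real span of $\sigma(M)$, and $M_1\subset\R^s$ the projection of $M_\R$. The
real linear map $y=(y_1,\dots,y_s):W_M\to\R^s$ has image $M_1$ and kernel
$W_M\cap V\supset M_\R$. Therefore
\begin{equation}\label{first}
\dim_\Q M+\dim_\R M_1\leq2\dim_\C W_M,
\end{equation}
with equality if and only if $W_M\cap V=M_\R$.

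The cone $C:=M_1\cap(\R^{>0})^s$ is non-empty, convex, and open in $M_1$. Let $L$ be
the real span of $\ell(U_M)$. The space $M_1$ is the sum of its intersections with
the common eigenspaces of $U_M$ in $\R^s$, and the diagonal group $\exp L$ acts on
each of these eigenspaces by scalars. So the connected submanifold
$\log C\subset\R^s$ is a union of cosets of $L$. This gives
\begin{equation}\label{second}
\rk U_M\leq\dim_\R M_1,
\end{equation}
and in case of equality $\log C$ is a single coset. Thus $M$ is special if and only
if both \eqref{first} and \eqref{second} are equalities.

\medskip\noindent{\bf Step 2: Special subspaces give subvarieties.}
Let $M$ be special, $\alpha\in K$, and
$\tZ:=(\sigma(\alpha)+W_M)\cap D$. By Step 1, $\log y$ maps $\tZ$ onto a coset of
$L$, and its fibers are cosets of $M_\R$. The stabilizer of $\tZ$ in $\Gamma$
contains the lattice $\sigma(M\cap\OO_K)$ of $M_\R$. It also contains the
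transformations
\[
\zeta\mapsto u(\zeta-\sigma(\alpha))+\sigma(\alpha),
\qquad u\in U_M,\quad(1-u)\alpha\in\OO_K.
\]
Such $u$ form a subgroup of finite index in $U_M$. Hence the quotient of $\tZ$ by
its stabilizer is a compact connected manifold, immersed in $X$. By Remmert's proper
mapping theorem, its image $Z(\alpha,M)$ is an irreducible subvariety of dimension
$\dim_\C W_M$. Since $W_M\cap V=M_\R$, this subvariety is $X$ only if $M=K$.

\medskip\noindent{\bf Step 3: There are no other subvarieties.}
Let $Z$ be irreducible, with $\dim Z>0$. By Theorem \ref{main},
$\tZ=(p+W_M)\cap D$, where $M$ is defined by $M_\R=E$. Clearly, $U_G\subset U_M$.
By Lemma \ref{relations} (b), the group $U_G$ is non-trivial. Take an element
$g(\zeta)=u\zeta+\sigma(\lambda)$ of $G$ with $u\neq1$. No eigenvalue of $u$ equals
$1$, so $g$ has a fixed point in the invariant affine subspace $p+W_M$. The only
fixed point of $g$ in $\C^n$ is $\sigma(\alpha)$, where $\alpha=\lambda/(1-u)\in K$.
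Thus $Z=Z(\alpha,M)$.

Now $y(\tZ)$ lies in the projection of $M_\R$ to $\R^s$, which therefore meets
$(\R^{>0})^s$. As $\sigma(M)$ is dense in $M_\R$, the space $M$ contains a totally
positive element. Finally, \eqref{count} gives
$\dim_\Q M+\rk U_M\geq2\dim_\C W_M$, and Step 1 gives the opposite inequality. So
$M$ is special.
\end{proof}

\begin{remark}\label{field}
By Step 1, a special subspace $M$ has $\rk U_M=\dim_\R M_1\geq1$. Hence $M$ is a
vector space over the field $\Q(U_M)\neq\Q$. If every element of $U\setminus\{1\}$
generates $K$, then $M=K$, and we recover the criterion of \cite{OVV1}. The next
example shows that this criterion is not necessary.
\end{remark}

\begin{example}\label{ninth}
Let $K=\Q(\sqrt[9]{2})$ and $F=\Q(\sqrt[3]{2})$, and let $U$ be generated by the
unit $\sqrt[3]{2}-1\in F$. Here $s=1$ and $t=4$. Each element of $U\setminus\{1\}$
generates $F$, so a special subspace $M$ is an $F$-vector space with $\rk U_M=1$.
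Its dimension over $\Q$ must be odd. Hence either $M=K$, or $M=\mu F$ for some
$\mu\in K^*$. In the second case, $\dim_\C W_M=\dim_\C W_F$ is the number of
distinct restrictions of $\sigma_1,\dots,\sigma_5$ to $F$, and $M$ is special if and
only if this number is $2$.

The embeddings of $K$ send $\sqrt[9]{2}$ to $e^{2\pi\sqrt{-1}\,l/9}\sqrt[9]{2}$, and
their restrictions to $F$ depend on $l$ modulo $3$. Choose
$\sigma_1,\dots,\sigma_5$ in two ways.
\begin{description}
\item[(a)] For $l=0,3,1,4,7$ there are two restrictions. The proper irreducible
subvarieties of positive dimension are the surfaces $Z(\alpha,\mu F)$. The
normalization of $Z(0,F)$ is the Inoue surface $X(F,U)$.
\item[(b)] For $l=0,3,1,4,2$ there are three restrictions, and there are no proper
subvarieties of positive dimension.
\end{description}
These two OT manifolds have the same $K$ and $U$, and they are diffeomorphic.
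\end{example}

\begin{example}
Keep the choice (a), and let $K_1=\Q(\sqrt[27]{2})$. Choose the embeddings of $K_1$
so that their restrictions to $K$ are among $\sigma_1,\dots,\sigma_5$. Then $F$ and
$K$ are both special in $K_1$. The $14$-dimensional manifold $X(K_1,U)$ contains the
surface $Z(0,F)$ and the $5$-dimensional subvariety $Z(0,K)$. So proper
subvarieties which are not of smallest dimension do exist.
\end{example}

\section{Subvarieties of products of OT manifolds are rigid}

\begin{corollary}\label{maps}
Let $X$ and $X'$ be manifolds of OT type. Suppose that an irreducible subvariety
$Z\subset X\times X'$ is surjective and generically finite over $X$. Then its
normalization is an unramified covering of $X$. In particular, every meromorphic
map from $X$ to $X'$ is holomorphic, and its lift to the universal covers is
affine.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the normalization of $Z$ is the compact manifold
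$\tZ/\Gamma_Z$, where $\tZ$ is open in an affine subspace. Its projection to $X$ is
induced by an affine map of this subspace. The projection is locally biholomorphic
at a general point, hence everywhere, so it is a covering. If $Z$ is the graph of a
meromorphic map, this covering has degree $1$. The map is then the composition of
its inverse with the projection to $X'$, and both are locally affine.
\end{proof}

\begin{theorem}\label{countable}
Let $X_1,\dots,X_m$ be OT manifolds. Then $X_1\times\dots\times X_m$ has only
countably many irreducible subvarieties whose projections to all factors are
non-constant.
\end{theorem}

\begin{proof}
Let $Z$ be such a subvariety, and write $X_l=X(K_l,U_l)$. By Lemma \ref{relations}
(b), the projection of $U_G$ to each $U_l$ is non-trivial. The groups $U_l$ are
torsion-free, so the kernels of these projections have infinite index in the free
abelian group $U_G$, and they do not cover it. Thus $G$ contains an element
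$g(\zeta)=u\zeta+\lambda$ such that all components of $u$ differ from $1$. No
eigenvalue of $u$ equals $1$, so $g$ has a unique fixed point in $\C^n$, and this
point lies in $\Lambda\otimes\Q$. It also lies in the invariant affine subspace
$p+W$ of Theorem \ref{main}. Hence $Z$ is determined by a point of
$\Lambda\otimes\Q$ and by the rational subspace $E$. There are countably many such
pairs.
\end{proof}

A compact complex manifold $X$ is called {\bf essentially saturated} (\cite{M}) if
there is a countable collection of subvarieties of the powers of $X$ from which all
subvarieties of all powers of $X$ are first-order definable, with points of $X$
allowed as parameters.

\begin{corollary}\label{sat}
Every OT manifold is essentially saturated.
\end{corollary}

\begin{proof}
Take the collection of all irreducible subvarieties of the powers of $X$ whose
projections to all factors are non-constant. It is countable by
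Theorem \ref{countable}. Up to a permutation of the factors, any irreducible
subvariety of $X^m$ of positive dimension is the product of a point with a member
of this collection. An arbitrary subvariety is a finite union of irreducible ones.
\end{proof}

{\small
\begin{thebibliography}{OVV2}

\bibitem[BO]{BO} L. Battisti, K. Oeljeklaus, {\em Holomorphic line bundles over
domains in Cousin groups and the algebraic dimension of Oeljeklaus--Toma
manifolds}, Proc. Edinb. Math. Soc. {\bf 58} (2015), 273--285.

\bibitem[GH]{GH} P. Griffiths, J. Harris, {\em Algebraic geometry and local
differential geometry}, Ann. Sci. \'Ecole Norm. Sup. {\bf 12} (1979), 355--452.

\bibitem[L]{L} P. Lelong, {\em Int\'egration sur un ensemble analytique complexe},
Bull. Soc. Math. France {\bf 85} (1957), 239--262.

\bibitem[M]{M} R. Moosa, {\em On saturation and the model theory of compact
K\"ahler manifolds}, J. Reine Angew. Math. {\bf 586} (2005), 1--20.

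\bibitem[MMT]{MMT} R. Moosa, R. Moraru, M. Toma, {\em An essentially saturated
surface not of K\"ahler type}, Bull. Lond. Math. Soc. {\bf 40} (2008), 845--854.

\bibitem[MT]{MT} R. Moosa, M. Toma, {\em A note on subvarieties of powers of
OT-manifolds}, Bull. Math. Soc. Sci. Math. Roumanie {\bf 58} (2015), 311--316.

\bibitem[OT]{OT} K. Oeljeklaus, M. Toma, {\em Non-K\"ahler compact complex
manifolds associated to number fields}, Ann. Inst. Fourier {\bf 55} (2005),
161--171.

\bibitem[OV]{OV} L. Ornea, M. Verbitsky, {\em Oeljeklaus--Toma manifolds admitting
no complex subvarieties}, Math. Res. Lett. {\bf 18} (2011), 747--754.

\bibitem[OVV1]{OVV1} L. Ornea, M. Verbitsky, V. Vuletescu, {\em Flat affine
subvarieties in Oeljeklaus--Toma manifolds}, Math. Z. {\bf 292} (2019), 839--847.

\bibitem[OVV2]{OVV2} L. Ornea, M. Verbitsky, V. Vuletescu, {\em Do products of
compact complex manifolds admit LCK metrics?}, Bull. Lond. Math. Soc. {\bf 56}
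(2024).

\bibitem[St]{St} M. Stanciu, {\em On products of locally conformally K\"ahler
manifolds}, arXiv:2609.05964.

\bibitem[U]{U} K. Ueno, Classification theory of algebraic varieties and compact
complex spaces, Lecture Notes in Math. {\bf 439}, Springer, 1975.

\bibitem[V1]{V1} S. Verbitskaya, {\em Curves on the Oeljeklaus--Toma manifolds},
Funct. Anal. Appl. {\bf 48} (2014), 223--226.

\bibitem[V2]{V2} S. Verbitskaya, {\em Surfaces on Oeljeklaus--Toma manifolds},
arXiv:1306.2456.

\end{thebibliography}}

\end{document}
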